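\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathbf m}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[CLT for arbitrary random walks of commuting automorphisms]
{CLT for arbitrary random walks of commuting automorphisms
on arbitrary compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

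\begin{abstract}
Let $\ell\mapsto A^\ell$ be a totally ergodic action of $\Z^d$ by automorphisms of a
compact abelian group $G$, and let $(Z_k)$ be a random walk on $\Z^d$. Cohen and Conze
proved a quenched central limit theorem for $\sum_{k<n}f\circ A^{Z_k(\omega)}$ when the
action is mixing of all orders, the walk satisfies a moment condition and $f$ has an
absolutely convergent Fourier series.

We prove this theorem for every compact abelian group and every random walk, including
the case $d=\infty$, under a weaker condition on $f$. The condition is the best possible
in terms of the moduli of the Fourier coefficients, and on tori it gives the critical
logarithmic modulus of continuity. Apart from the recurrent walks on $\Z$, the
normalization is always deterministic, and a functional theorem holds for absolutely
convergent Fourier series. Mixing of all orders is replaced by an $\ell^2$ estimate for
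the linear relations between characters, valid in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Let $G$ be a compact abelian group with Haar measure $\mu$, and let $(A^\ell)_{\ell\in\Z^d}$
be a totally ergodic action by automorphisms of $G$. A random walk (r.w.) $W=(Z_k)$ on
$\Z^d$ gives a random composition of commuting automorphisms. For a real function
$f\in L^2_0(\mu)$ we consider
$$S_nf=\sum_{k<n}f\circ A^{Z_k(\omega)},\qquad
V_n=\#\{0\le j,k<n:\ Z_j(\omega)=Z_k(\omega)\}.$$
A limit theorem for $V_n^{-1/2}S_nf$ is called quenched if it holds in law with respect to
$\mu$ for a.e.\ fixed $\omega$.

G.~Cohen and J.-P.~Conze \cite[Theorem 5.1]{CC} obtained a quenched CLT under three
hypotheses. The action is mixing of all orders, which is automatic for connected $G$
\cite{SW} but false in general \cite{Le}. The walk is either centered with finite variance
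in dimension 1 or 2, or transient with a moment of some positive order. Finally, the Fourier
coefficients $c_f(\chi)$ of $f$ are summable.

Our main result (Theorem \ref{main}) removes the first two hypotheses and weakens the third.
For every $G$, every r.w.\ which is not identically zero and $1\le d\le\infty$, the
quenched CLT holds as soon as
\begin{equation}\tag{H}\label{H}
\sum_{z}\PP(W\text{ visits }z)\sum_{\chi\in\hat G}|c_f(\chi)\,c_f(A^z\chi)|<\infty .
\end{equation}
Unless $W$ is a recurrent one-dimensional walk, $V_n$ can be replaced by $\E V_n$, and the
functional CLT holds for $f$ with summable Fourier coefficients.

We also determine how far the hypothesis on $f$ can be relaxed. When the coefficients are
nonnegative, (H) is necessary for the normalized sums to be bounded in $L^2$. On a torus, the
results of \cite{CC} allow an $L^2$ modulus of continuity $O((\log\frac1\delta)^{-\alpha})$
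with $\alpha>d$. We show that $\alpha>\frac12\min(d,2)$ is enough, and that the CLT can fail at
equality (Theorem \ref{torus}). For finite $d$, boundedness of the spectral density of $f$
suffices for all transient walks except the one-dimensional ones with a first moment. It does
not suffice for any other walk (Theorem \ref{spec}).

Section \ref{s1} fixes the notation and introduces diffuse summation sequences.
Section \ref{s2} shows that the local times of any r.w.\ are diffuse and gives the asymptotic
variance. Section \ref{s3} is the algebraic part. It leads in Section \ref{s4} to a CLT for
diffuse weights, in particular for all F\o lner sequences, on any $G$. The applications to
random walks are in Section \ref{s5}. The appendix contains a strong law for the
self-intersections of an arbitrary recurrent planar walk.

We end with earlier work and the origin of the tools. After \cite{CC}, its authors treated
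a family of actions on subgroups of $\F_p^{\Z^d}$, for walks with a second moment
\cite{CC2}, building on the study of Ledrappier's example in \cite{ABB}. They also proved
a functional theorem on tori, again with a second moment \cite{CC3}, and we follow that paper
in using M\'oricz's inequality for tightness. The reduction to fields through associated primes
comes from Schmidt and Ward \cite{SW}. In characteristic $0$ we apply the theorem of Evertse,
Schlickewei and Schmidt \cite{ESS}. In characteristic $p$ we combine a valuation argument of
Chang \cite{Ch} with descent to subfields of $p^j$-th powers, a standard device for unit
equations \cite{Ma,DM}. The solution sets of such equations are described in \cite{DM,DS};
we need instead a bound for weighted sums over them. The strong law for $V_n$ in the plane is
due to Lewis \cite{Lew} for finite variance. Deligiannidis and Utev \cite{DU} bound
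$\Var V_n$ without moments, in terms of a decreasing majorant of $\sup_z\PP(Z_k=z)$. Our
appendix gives a bound in terms of the return probabilities themselves.

\section{\bf Summation sequences}\label{s1}

\subsection{\bf The action}
We allow $1\le d\le\infty$, where $\Z^\infty$ is the direct sum of countably many copies of
$\Z$. The dual group $H=\hat G$ is written additively, and $e_\chi$ is the function on $G$
corresponding to $\chi\in H$. We put $A^\ell f=f\circ A^\ell$ and define the dual action by
$A^\ell e_\chi=e_{A^\ell\chi}$. Total ergodicity, assumed throughout, means that
\begin{equation}\label{free}
A^\ell\chi\ne\chi\quad\text{for all }\ell\ne0,\ \chi\ne0 .
\end{equation}
Semigroups of surjective endomorphisms are brought into this setting by the invertible
extension of \cite[Lemma 3.1]{CC}.

Unless otherwise stated, $f=\sum c_f(\chi)e_\chi$ is real and belongs to $L^2_0(\mu)$. We
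write $f\in AC_0(G)$ if $\|f\|_c=\sum|c_f(\chi)|<\infty$. The functions
$$\beta_f(z)=\langle A^zf,f\rangle,\qquad
\beta_f^*(z)=\sum_\chi|c_f(\chi)\,c_f(A^z\chi)|$$
are real and even. They satisfy $|\beta_f|\le\beta^*_f\le\|f\|_2^2$ and, by \eqref{free},
$\sum_z\beta^*_f(z)\le\|f\|_c^2$.

We denote by $f^{(s)}$ the restrictions of the Fourier series of $f$ to an increasing sequence
of finite symmetric sets exhausting its support. Then
\begin{equation}\label{dom}
\beta^*_{f^{(s)}}\le\beta_f^*,\quad \beta^*_{f-f^{(s)}}\le\beta^*_f,\quad\text{and}\quad
\beta^*_{f-f^{(s)}}\to0,\quad\beta_{f^{(s)}}\to\beta_f\ \text{ pointwise.}
\end{equation}

\subsection{\bf Diffuse sequences}
A {\it summation sequence} is here a sequence $(R_n)$ of finitely supported real functions on
$\Z^d$ which is bounded in $\ell^2$. For $d<\infty$ and $q\ge1$, let
$$\delta_q(R)=\max_{c\in\Z^d}\sum_{\ell\in c+q\Z^d}R(\ell)^2\ \ \ge\ \|R\|_\infty^2 .$$

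\begin{defn}\label{diff}
Let $d<\infty$. A summation sequence is {\it diffuse} if $\|R_n\|_\infty\to0$ and if
$\lim_j\limsup_n\delta_{p^j}(R_n)=0$ for each prime $p$ such that $H$ has an element of
order $p$.
\end{defn}

For connected $G$ only the first condition remains. For any $G$, it suffices that
$\limsup_n\delta_q(R_n)\to0$ as $q\to\infty$.

\begin{lem}\label{foln}
Let $d<\infty$. If $\|R_n\|_2=1$ and $\|R_n(\cdot+z)-R_n\|_2\to0$ for every $z$, then
$(R_n)$ is diffuse.
\end{lem}
\begin{proof}
The $\ell^2$ norms of the restrictions of $R_n$ to two classes mod $q$ differ by $o(1)$.
Hence $\delta_q(R_n)\to q^{-d}$.
\end{proof}

\section{\bf Random walks}\label{s2}

\subsection{\bf Notation}
Let $(X_k)_{k\ge0}$ be the coordinates of $(\Omega,\PP)=((\Z^d)^\N,\nu^{\otimes\N})$, where
$\nu\ne\delta_0$. Let $\tau$ be the shift and $Z_k=X_0+\dots+X_{k-1}$. The subgroup generated by
the support of $\nu$ is free abelian, and its action is totally ergodic. Replacing $\Z^d$ by
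this subgroup, {\it we assume from now on that the support of $\nu$ generates $\Z^d$}.

Put $Q(k)=\sup_z\PP(Z_k=z)$. If the support contains $a+1$ affinely independent points, then
\begin{equation}\label{conc}
Q(k)\le C(k+1)^{-a/2}.
\end{equation}
To see this classical bound, write $\nu=\varepsilon\nu_0+(1-\varepsilon)\nu_1$ with $\nu_0$
uniform on these points, condition on the steps drawn from $\nu_1$, and apply Stirling's formula
to the multinomial law. When $d=\infty$, \eqref{conc} holds for every $a$. When $W$ is
recurrent, $0$ lies in the affine span of the support, so $d\le2$ and \eqref{conc} holds
with $a=d$.

Let $h(z)=\PP(\exists k\ge0:Z_k=z)$, let $\pi_0=\PP(\exists k\ge1:Z_k=0)$, and define
$$\theta(0)=1,\qquad \theta(z)=\frac{h(z)+h(-z)}{1+\pi_0}\quad(z\ne0).$$
Condition (H) is equivalent to $\sum\theta\beta^*_f<\infty$. In the recurrent case
$\theta\equiv1$. In the transient case the Green function is
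$g(z)=\sum_{k\ge0}\PP(Z_k=z)=h(z)/(1-\pi_0)$, so that
\begin{equation}\label{green}
\kappa\,\theta(z)=g(z)+g(-z)-1_{z=0},\qquad\text{where }\kappa=\frac{1+\pi_0}{1-\pi_0}.
\end{equation}
In that case the number of visits $N=\#\{k\ge0:Z_k=0\}$ has a geometric law.

For a finite interval $J\subset\N$ and an even real function $\phi$ on $\Z^d$, set
$$L_J(\ell)=\#\{k\in J:Z_k=\ell\},\qquad S_Jf=\sum_{k\in J}A^{Z_k}f,\qquad
V(J,\phi)=\sum_{j,k\in J}\phi(Z_k-Z_j).$$
Thus $\|S_Jf\|_2^2=V(J,\beta_f)$. We write $V(J)=\|L_J\|_2^2$, $L_n=L_{[0,n)}$ and
$J_n(s,t)=[\lfloor sn\rfloor,\lfloor tn\rfloor)$. Note that $V_n=V([0,n))\ge n$.

\subsection{\bf Local times and variance}

\begin{thm}\label{rw}
Let $\phi$ be even with $\sum\theta|\phi|<\infty$. The following hold for a.e.\ $\omega$.

a) $V([0,n),\phi)/V_n\to\sum_z\theta(z)\phi(z)$.

b) $\|L_n\|_\infty=o(\sqrt{V_n})$, and $(L_n/\sqrt{V_n})$ is diffuse if $d<\infty$.

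c) Unless $W$ is recurrent and $d=1$, we have $V_n\sim\E V_n$ and
$$V(J_n(s,t),\phi)/V_n\to(t-s)\sum_z\theta(z)\phi(z),\qquad 0\le s<t\le1 .$$
\end{thm}

\begin{proof}
We may assume $\phi\ge0$. With $F_T=\phi(0)+2\sum_{k=1}^T\phi(Z_k)$ we have
\begin{equation}\label{sand}
\sum_{a\le j<b-T}F_T\circ\tau^j\ \le\ V([a,b),\phi)\ \le\sum_{a\le j<b}F_\infty\circ\tau^j .
\end{equation}

{\it 1) Transient case.} By \eqref{green}, $\E F_T\uparrow\E F_\infty=\kappa\sum\theta\phi$.
Birkhoff's theorem and \eqref{sand} give
$V(J_n(s,t),\phi)/n\to(t-s)\kappa\sum\theta\phi$. For $\phi=1_{\{0\}}$ we get
$V_n\sim\kappa n$, and likewise $\E V_n\sim\kappa n$. This proves a) and c).

Since $N\in L^2$, we have $\|L_n\|_\infty\le\max_{k<n}N\circ\tau^k=o(\sqrt n)$ a.s. Next,
\begin{equation}\label{Lsq}
L_J(\ell)^2\le2\sum_{k\in J}1_{Z_k=\ell}\,N\circ\tau^k .
\end{equation}
If $d<\infty$, the walk mod $q$ is an irreducible chain on a finite group, so it visits each
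class with frequency $q^{-d}$. Splitting $N$ at a level $T$ in \eqref{Lsq}, we obtain
$$\limsup_n n^{-1}\delta_q(L_n)\le2Tq^{-d}+2\,\E(N1_{N>T}).$$
Letting $q\to\infty$ and then $T\to\infty$ proves b).

{\it 2) Recurrent case.} The left inequality in \eqref{sand}, with $\phi=1_{\{0\}}$, shows that
$V_n/n\to\infty$ a.s. We claim that for each $z\ne0$, a.s.,
\begin{equation}\label{inv}
\|L_n(\cdot+z)-L_n\|_2^2=o(V_n).
\end{equation}
The successive visits of $W$ to $\{0,z\}$ form an irreducible two-state Markov chain. Its
stationary law is uniform, because the counting measure is invariant for $W$. Let $D_m$ be the
number of visits to $0$ minus the number of visits to $z$ among the first $m$ of them. For
$\eta>0$, the probability $\PP(D_m^2>\eta m^2)$ decays exponentially in $m$. Therefore
$$Y_z=\sup_m\,(D_m^2-\eta m^2)_+\le\sum_m m^2\,1_{D_m^2>\eta m^2}$$
is integrable.

Suppose that the pair $\{\ell,\ell+z\}$ is first visited at a time $k<n$. Then
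$$(L_n(\ell+z)-L_n(\ell))^2\le\eta\,(L_n(\ell+z)+L_n(\ell))^2+Y_{\pm z}\circ\tau^k,$$
with the sign $+$ if $Z_k=\ell$ and the sign $-$ if $Z_k=\ell+z$. A given $k$ occurs at most once
with each sign. Summing over $\ell$,
$$\|L_n(\cdot+z)-L_n\|_2^2\le4\eta V_n+\sum_{k<n}(Y_z+Y_{-z})\circ\tau^k .$$
The last sum is a.s.\ $O(n)=o(V_n)$, and $\eta$ is arbitrary. This proves \eqref{inv}, and b)
follows from Lemma \ref{foln}.

Let $J=J_n(s,t)$ with $0\le s<t\le1$. By \eqref{inv} and the triangle inequality,
$\|L_J(\cdot+z)-L_J\|_2=o(\sqrt{V_n})$. By dominated convergence,
$$V(J,\phi)=\sum_z\phi(z)\langle L_J(\cdot+z),L_J\rangle=V(J)\sum_z\phi(z)+o(V_n).$$
This gives a), and it reduces c) to Theorem \ref{slln} of the appendix.
\end{proof}

\section{\bf $\Z^d$-actions on $G$: relations between characters}\label{s3}

For $\m=(m_1,\dots,m_r)\in(H\setminus\{0\})^r$, let
$$E(\m)=\Big\{\bl=(\ell_1,\dots,\ell_r)\in(\Z^d)^r:\ \sum_iA^{\ell_i}m_i=0\Big\}.$$
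Let $E^*(\m)$ be the set of those $\bl\in E(\m)$ for which no proper nonempty subsum vanishes.
Both sets are invariant under translating all the $\ell_i$ by the same vector. We call a class
modulo these translations a {\it shape}. By \eqref{free}, $E(\m)$ is empty if $r=1$ and has at
most one shape if $r=2$.

For a partition $\cP$ of $\{1,\dots,r\}$ put $E_\cP=\prod_{I\in\cP}E^*(\m_I)$, where
$\m_I=(m_i)_{i\in I}$. Removing minimal vanishing subsums one after another shows that
\begin{equation}\label{part}
E(\m)=\bigcup_\cP E_\cP .
\end{equation}
For $E\subset(\Z^d)^r$ and nonnegative functions $R_i$, set
$$\Lambda(E;R_1,\dots,R_r)=\sum_{\bl\in E}\prod_iR_i(\ell_i),$$
abbreviated to $\Lambda(E;R)$ when all the $R_i$ equal $R$. If $E$ is a single shape and $r\ge2$,
the Cauchy--Schwarz inequality gives
\begin{equation}\label{shape}
\Lambda(E;R_1,\dots,R_r)\le\|R_1\|_2\|R_2\|_2\prod_{i\ge3}\|R_i\|_\infty\le\prod_i\|R_i\|_2 .
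\end{equation}

\begin{thm}\label{alg}
Let $d<\infty$.

a) There is a constant $C(r,d)$, independent of $G$, of the action and of $\m$, such that
$\Lambda(E(\m);R_1,\dots,R_r)\le C(r,d)\prod_i\|R_i\|_2$.

b) If $r\ge3$ and $(R_n)$ is diffuse, then $\Lambda(E^*(\m);|R_n|)\to0$.
\end{thm}

In the proof we may assume that all weights are nonnegative and finitely supported, and that
$\|R_n\|_2\le1$. We first treat the case where $H$ is the additive group of a finitely
generated field $\K$ and $A^\ell m=u^\ell m$. Here $u^\ell=u_1^{\ell_1}\cdots u_d^{\ell_d}$, with
$u_1,\dots,u_d\in\K^*$ multiplicatively independent.

\subsection{\bf Fields of characteristic 0}
We use \cite[Theorem 1.1]{ESS}: if $\K$ has characteristic $0$, $a_1,\dots,a_k\in\K^*$ and
$\Gamma\subset(\K^*)^k$ is a subgroup of finite rank $b$, then $a_1y_1+\dots+a_ky_k=1$ has at most
$\exp((6k)^{3k}(b+1))$ solutions in $\Gamma$ without vanishing subsum.

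Dividing our equation by $-u^{\ell_r}m_r$, we see that the number of shapes in $E^*(\m)$ is
bounded in terms of $r$ and $d$. Both a) and b) now follow from \eqref{part} and \eqref{shape}.

\subsection{\bf Fields of characteristic $p$}
For $\ell\ne0$ the element $u^\ell$ is not a root of unity, so it is transcendental over $\F_p$.
Complete it to a transcendence basis, and extend the $u^\ell$-adic valuation of the resulting
rational function field to $\K$. This gives a discrete valuation $v:\K^*\to\Z$ with
$v(u^\ell)\neq0$. Consequently there are valuations $v_1,\dots,v_d$ for which the homomorphism
$$\Phi:\Z^d\to\Z^d,\qquad\Phi(\ell)=(v_1(u^\ell),\dots,v_d(u^\ell)),$$
is injective.

\begin{proof}[Proof of a)]
We adapt an argument from \cite{Ch}. Let $k$ be even and consider the real function
$F=\sum_\ell R(\ell)(e_{u^\ell m}+e_{-u^\ell m})$ on the dual group of $\K$. Write
$F=\sum_tF_t$, where $F_t$ collects the terms with $v_1(u^\ell m)=t$.

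In a vanishing sum of nonzero elements of $\K$, two terms have the same valuation. All the
coefficients being nonnegative, this implies
$$\int F^k\le\binom k2\sum_t\int F_t^2F^{k-2}\le\binom k2\sum_t\|F_t\|_k^2\,\|F\|_k^{k-2}.$$
So $\|F\|_k^2\le\binom k2\sum_t\|F_t\|_k^2$. Repeat this for each $F_t$ with $v_2$, and so on.
After $d$ steps each piece involves a single $\ell$, whence
$\|F\|_k\le2\binom k2^{d/2}\|R\|_2$.

If $F^{(i)}$ is the function built from $R_i$ and $m_i$, we conclude by
\[\Lambda(E(\m);R_1,\dots,R_r)\le\int\prod_iF^{(i)}\le\prod_i\|F^{(i)}\|_{2r}.\qedhere\]
\end{proof}

\begin{proof}[Proof of b)]
Put $x(\bl)=(u^{\ell_i}m_i)_{i\le r}\in\K^r$. For a linear subspace $U$ of the hyperplane
$\{\sum x_i=0\}$, let $E_U=\{\bl\in E^*(\m):x(\bl)\in U\}$. We show by induction on $\dim U$ that
$\Lambda(E_U;R_n)\to0$. The case of the whole hyperplane is b). We may suppose
$E_U\neq\emptyset$, which excludes $U=0$.

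Choose $B\subset\{1,\dots,r\}$ such that the projection $U\to\K^B$ is an isomorphism. With
$(\epsilon_i)$ the canonical basis of $\K^r$, the space $U$ has a unique basis of the form
$$\epsilon_k+\sum_{i\notin B}y_{ki}\,\epsilon_i,\qquad k\in B,$$
which we call its reduced basis. Join $k$ and $i$ by an edge when $y_{ki}\ne0$.

This graph on $\{1,\dots,r\}$ is connected. Indeed, if $I$ is a component, the projection on the
coordinates in $I$ maps $U$ into itself. Hence $\sum_{i\in I}x_i=0$ on $U$, and since
$E_U\ne\emptyset$ the set $I$ cannot be proper.

Fix $q=p^j$ and split $E_U$ according to the class $\mathbf c$ of $\bl$ modulo $q$. Let
$U_{\mathbf c}\subset U$ be the span of the vectors $x(\bl)$ with $\bl\in E_U$ in the class
$\mathbf c$. The finitely many classes with $U_{\mathbf c}\ne U$ contribute $o(1)$ by the
induction hypothesis.

Let $\bl\in E_U$ belong to a class with $U_{\mathbf c}=U$, and put $x=x(\bl)$. For $\bl'$ in the
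same class, the ratios $x_i(\bl')/x_i$ lie in the subfield $\K^{[q]}$ of $q$-th powers. Thus
$\mathrm{diag}(x)^{-1}U$ is spanned by vectors with coordinates in $\K^{[q]}$. Its reduced basis
for the set $B$ therefore has coordinates in $\K^{[q]}$, that is,
$$y_{ki}\,x_k/x_i\in\K^{[q]}\qquad(k\in B,\ i\notin B).$$
Applying $v_1,\dots,v_d$, we find that for each edge $\{k,i\}$ the class of
$\Phi(\ell_i)-\Phi(\ell_k)$ mod $q$ is determined by $U$ and $\m$. By connectedness there are
$a_1,\dots,a_r\in\Z^d$ such that all these $\bl$, whatever their class, satisfy
$$\Phi(\ell_i)\equiv\Phi(\ell_1)+a_i\pmod q,\qquad 1\le i\le r .$$

For $y\in(\Z/q\Z)^d$ let $B_y=\{\ell:\Phi(\ell)\equiv y\}$. The kernel of $\Phi$ on
$(\Z/q\Z)^d$ has the same cardinality as its cokernel, so $B_y$ is a union of at most
$|\det\Phi|$ classes mod $q$. By a) and the Cauchy--Schwarz inequality, the contribution of the
classes with $U_{\mathbf c}=U$ is at most
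$$C(r,d)\sum_y\prod_{i=1}^r\|R_n1_{B_{y+a_i}}\|_2
\le C(r,d)\,\big(|\det\Phi|\,\delta_q(R_n)\big)^{(r-2)/2}.$$
Let $n\to\infty$, then $j\to\infty$.
\end{proof}

\subsection{\bf General groups}

\begin{proof}[Proof of Theorem \ref{alg}]
The action makes $H$ a module over $\mathcal R=\Z[t_1^{\pm1},\dots,t_d^{\pm1}]$. Let $H_0$ be the
submodule generated by $m_1,\dots,m_r$, and let $\mathfrak p$ be a prime which is minimal in its
support. Since $\mathcal R$ is Noetherian, $\mathfrak p$ is the annihilator of a nonzero element of
$H_0$. Let $\K$ be the fraction field of $\mathcal R/\mathfrak p$.

By \eqref{free}, the images $u_i$ of the $t_i$ in $\K$ are multiplicatively independent. If $\K$
has characteristic $p$, then $H$ has an element of order $p$, so a sequence which is diffuse for
$H$ is diffuse for $\K$. By Nakayama's lemma $H_0\otimes\K\ne0$. Hence there is a nonzero
$\mathcal R$-linear map $m\mapsto\bar m$ from $H_0$ to $\K$, and $I_0=\{i:\bar m_i\ne0\}$ is
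nonempty.

If $\bl\in E(\m)$, then $\sum_{i\in I_0}u^{\ell_i}\bar m_i=0$. So there is $I\subset I_0$, with
$|I|\ge2$, such that $(\ell_i)_{i\in I}\in E^*(\bar\m_I)$. Fix $I$, and let
$\sigma=(\sigma_i)_{i\in I}$ run over representatives of the shapes of $E^*(\bar\m_I)$. Put
$$m_\sigma=\sum_{i\in I}A^{\sigma_i}m_i,\qquad R_\sigma(\ell)=\prod_{i\in I}R_i(\ell+\sigma_i).$$
Then
\begin{equation}\label{merge}
\sum_\sigma\|R_\sigma\|_1=\Lambda\big(E^*(\bar\m_I);(R_i)_{i\in I}\big).
\end{equation}
When $\ell_i=\ell+\sigma_i$ for $i\in I$, the original equation becomes
$$A^\ell m_\sigma+\sum_{i\notin I}A^{\ell_i}m_i=0,$$
which has fewer than $r$ terms, and the variable $\ell$ carries the weight $R_\sigma$.

We prove a) by induction on $r$. If $m_\sigma\ne0$, the contribution of $(I,\sigma)$ is at most
$C\|R_\sigma\|_2\prod_{i\notin I}\|R_i\|_2$. If $m_\sigma=0$, the variable $\ell$ is free, and the
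contribution is at most $C\|R_\sigma\|_1\prod_{i\notin I}\|R_i\|_2$. As
$\|R_\sigma\|_2\le\|R_\sigma\|_1$, the second bound holds in both cases. Summing with
\eqref{merge} and using a) for $\K$, we obtain a).

For b), the sets $I$ with $|I|\ge3$ contribute $o(1)$, by the same bound and b) for $\K$. If
$|I|=2$, there is at most one $\sigma$. It can arise from an element of $E^*(\m)$ only if
$m_\sigma\ne0$, because $r\ge3$. Its contribution is then at most
$C\|R_\sigma\|_2\le C\|R_n\|_\infty\to0$.
\end{proof}

Applying a) to $\m=(\chi,-\chi,\chi,-\chi)$, we get for $d<\infty$, $\chi\ne0$ and
$R\in\ell^2(\Z^d)$:
\begin{equation}\label{L4}
\Big\|\sum_\ell R(\ell)\,e_{A^\ell\chi}\Big\|_4\le C_d\|R\|_2 .
\end{equation}

\section{\bf CLT for summation sequences on $G$}\label{s4}

For a summation sequence $(R_n)$, put $Y_n(f)=\sum_\ell R_n(\ell)A^\ell f$. We write
$\Rightarrow$ for convergence in law under $\mu$, and $\cN(0,0)=\delta_0$.

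\begin{lem}\label{mom}
Let $d\le\infty$ and let $f$ be a real trigonometric polynomial with zero mean. Suppose that
$\|R_n\|_\infty\to0$, and that $\Lambda(E^*(\m);|R_n|)\to0$ for every $\m$ of length at least $3$
with entries in the support of $c_f$. If $\|Y_n(f)\|_2^2\to\sigma^2$, then
$Y_n(f)\Rightarrow\cN(0,\sigma^2)$.
\end{lem}

\begin{proof}
We have
$$\int Y_n(f)^r\,d\mu=\sum_\m\prod_ic_f(m_i)\sum_{\bl\in E(\m)}\prod_iR_n(\ell_i),$$
where $\m$ runs over a finite set. Fix $\m$ and use \eqref{part}. A block of size $2$ gives a
bounded factor, by \eqref{shape}. So $\Lambda(E_\cP;|R_n|)\to0$ whenever $\cP$ has a block of size
at least $3$.

If $\cP$ and $\cP'$ are distinct pairings, the graph formed by their pairs has a component with at
least $4$ vertices. On $E_\cP\cap E_{\cP'}$ the shape of every component is fixed. Hence
$\Lambda(E_\cP\cap E_{\cP'};|R_n|)=O(\|R_n\|_\infty^2)$ by \eqref{shape}.

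Outside these two kinds of sets, $1_{E(\m)}$ equals the sum of the $1_{E_\cP}$ over the pairings.
We may therefore make this replacement at a cost $o(1)$. After summation over $\m$, each pairing
contributes $\|Y_n(f)\|_2^r$. Thus all moments converge to those of $\cN(0,\sigma^2)$.
\end{proof}

We will pass to general $f$ by the following fact \cite[Theorem 3.2]{Bi}:
\begin{equation}\label{appr}
\begin{gathered}
\text{if }Y_n^s\Rightarrow\cN(0,\sigma_s^2)\text{ for each }s,\quad\sigma_s\to\sigma\quad
\text{and}\quad\lim_s\limsup_n\|Y_n-Y_n^s\|_2=0,\\
\text{then }Y_n\Rightarrow\cN(0,\sigma^2).
\end{gathered}
\end{equation}

\begin{thm}\label{det}
Let $d<\infty$, let $(R_n)$ be diffuse and suppose $\sum_z\beta^*_f(z)<\infty$. If
$\|Y_n(f)\|_2^2\to\sigma^2$, then $Y_n(f)\Rightarrow\cN(0,\sigma^2)$. In particular, for every
F\o lner sequence $(D_n)$,
$$|D_n|^{-1/2}\sum_{\ell\in D_n}A^\ell f\Rightarrow\cN\Big(0,\sum_z\beta_f(z)\Big).$$
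\end{thm}

\begin{proof}
By \eqref{dom}, $\|Y_n(f-f^{(s)})\|_2^2\le\|R_n\|_2^2\sum_z\beta^*_{f-f^{(s)}}(z)$ tends to $0$ as
$s\to\infty$, uniformly in $n$. Any subsequence has a further subsequence along which
$\|Y_n(f^{(s)})\|_2$ converges for every $s$. Along it, apply Theorem \ref{alg}, Lemma \ref{mom}
and \eqref{appr}. For F\o lner sequences use Lemma \ref{foln}; the variance is obtained by
dominated convergence.
\end{proof}

\begin{rem}
The congruence condition in Definition \ref{diff} cannot be omitted. In Ledrappier's example
$H=\F_2[t_1^{\pm1},t_2^{\pm1}]/(1+t_1+t_2)$, let $f=e_1$ be the character given by the unit
element. It takes the values $\pm1$. Let $D_n=\{(2^k,0),(0,2^k):1\le k\le n\}$. Since
$t_2^{2^k}=1+t_1^{2^k}$,
$$\sum_{\ell\in D_n}A^\ell f=(1+f)\sum_{k=1}^nA^{(2^k,0)}f .$$
This sum has variance $2n$ and vanishes on a set of measure at least $\frac12$.
\end{rem}

\section{\bf Application to r.w.\ of commuting automorphisms on $G$}\label{s5}

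\subsection{\bf Quenched CLT}

\begin{thm}\label{main}
Let $G$ be a compact abelian group and $1\le d\le\infty$. Let $\ell\mapsto A^\ell$ be a totally
ergodic $\Z^d$-action by automorphisms of $G$, and let $W$ be any r.w.\ whose steps generate
$\Z^d$.

I) If $f\in L^2_0(\mu)$ is real and satisfies \eqref{H}, in particular if $f\in AC_0(G)$, then for
a.e.\ $\omega$
$$V_n^{-1/2}\sum_{k<n}A^{Z_k(\omega)}f\Rightarrow\cN(0,\sigma^2(f)),\qquad
\sigma^2(f)=\sum_z\theta(z)\langle A^zf,f\rangle,$$
and the variances converge to $\sigma^2(f)$.

II) Suppose that $W$ is transient or that $d\ge2$. Then $V_n\sim\E V_n$ a.s. If $f\in AC_0(G)$,
then for a.e.\ $\omega$ the process $\big((\E V_n)^{-1/2}S_{\lfloor nt\rfloor}f\big)_{0\le t\le1}$
converges in law in $D[0,1]$ to $\sigma(f)$ times a standard Brownian motion.
\end{thm}

The exception in II) is necessary: for the simple walk on $\Z$, the ratio $V_n/\E V_n$ has a
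nonconstant limit in law \cite{KS}. For $d=\infty$, the next lemma takes the place of
Theorem \ref{alg}.

\begin{lem}\label{inf}
Let $d=\infty$. For each $\m$ of length $r$ there is an integer-valued $F_\m\ge0$ on $\Omega$, with
$\E F_\m\le C(r,\nu)$, such that $\Lambda(E^*(\m);L_J)\le\sum_{k\in J}F_\m\circ\tau^k$ for all $J$.
\end{lem}

\begin{proof}
Let $F_\m$ be the number of $(k_1,\dots,k_r)\in\N^r$ with $\min k_i=0$ and
$(Z_{k_i})_i\in E^*(\m)$. The inequality follows from the translation invariance of $E^*(\m)$.

Consider a tuple whose largest gap between consecutive values is $s\ge1$, say from $t$ to $t+s$.
Put
$$\xi=\sum_{k_i\le t}A^{Z_{k_i}-Z_t}m_i,\qquad
\xi'=\sum_{k_i\ge t+s}A^{Z_{k_i}-Z_{t+s}}m_i .$$
The tuple is counted only if $\xi'\ne0$ and $A^{Z_{t+s}-Z_t}\xi'=-\xi$. By \eqref{free}, this
leaves at most one value for $Z_{t+s}-Z_t$, which is independent of $(\xi,\xi')$. The probability
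is thus at most $Q(s)$. There are at most $(rs)^r$ such tuples, so
$\E F_\m\le1+\sum_s(rs)^rQ(s)$. This is finite by \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
I) For a.e.\ $\omega$, the weights $R_n=L_n/\sqrt{V_n}$ satisfy the hypotheses of Lemma \ref{mom}
for all the $f^{(s)}$. For $d<\infty$ this follows from Theorems \ref{rw} b) and \ref{alg} b). For
$d=\infty$, use Theorem \ref{rw} b), together with Lemma \ref{inf} and Birkhoff's theorem, which
give $\Lambda(E^*(\m);R_n)=O(n^{1-r/2})$.

Apply Theorem \ref{rw} a) to the countably many functions $\beta_f$, $\beta_{f^{(s)}}$ and
$\beta^*_{f-f^{(s)}}$. We obtain a.s.\ the convergence of the variances, the CLT for each
$f^{(s)}$ with variance $\sigma^2(f^{(s)})$, and
$$\limsup_nV_n^{-1}\|S_n(f-f^{(s)})\|_2^2\le\sum_z\theta(z)\beta^*_{f-f^{(s)}}(z).$$
By (H), \eqref{dom} and dominated convergence, the right side tends to $0$ and
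$\sigma(f^{(s)})\to\sigma(f)$. We conclude by \eqref{appr}.

II) The first assertion is in Theorem \ref{rw} c), so we may normalize by $\sqrt{V_n}$.

{\it Finite-dimensional laws.} For $0=t_0<\dots<t_k\le1$ and real numbers $a_j$, let
$$R_n=V_n^{-1/2}\sum_ja_jL_{J_n(t_{j-1},t_j)}.$$
As $|R_n|\le\max_j|a_j|\,L_n/\sqrt{V_n}$, Lemma \ref{mom} applies again. Theorem \ref{rw} c) and
polarization give
$$\|Y_n(f^{(s)})\|_2^2\to\sigma^2(f^{(s)})\sum_ja_j^2(t_j-t_{j-1}).$$
Since $\|Y_n(f-f^{(s)})\|_2\le\|R_n\|_2\|f-f^{(s)}\|_c$, \eqref{appr} and the Cram\'er--Wold
device give the convergence of the finite-dimensional laws.

{\it Tightness.} We claim that there is a superadditive function of intervals $\Theta\ge0$ such
that, a.s.,
\begin{equation}\label{theta}
\|S_Jf\|_4^2\le\Theta(J)\ \text{ for all }J,\qquad\Theta(J_n(s,t))/V_n\to C(t-s).
\end{equation}
For $d<\infty$, \eqref{L4} and Theorem \ref{rw} c) allow us to take
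$\Theta(J)=C_d^2\|f\|_c^2\,V(J)$.

For $d=\infty$, put $F_\chi=F_{(\chi,-\chi,\chi,-\chi)}$. By \eqref{part}, \eqref{shape} and Lemma
\ref{inf},
$$\|S_Je_\chi\|_4^4\le3V(J)^2+\sum_{k\in J}F_\chi\circ\tau^k .$$
The last sum is an integer, so it is at most its square. With \eqref{Lsq} this yields
$\|S_Je_\chi\|_4^2\le\sum_{k\in J}(4N+F_\chi)\circ\tau^k$. By the Minkowski and Cauchy--Schwarz
inequalities we can take $\Theta(J)=\sum_{k\in J}F\circ\tau^k$, with the integrable function
$F=\|f\|_c\sum_\chi|c_f(\chi)|(4N+F_\chi)$. This proves the claim.

M\'oricz's inequality \cite[Theorem 1]{Mo} states that a bound $\|S_Jf\|_4^4\le\Theta(J)^2$ for all
intervals, with $\Theta$ superadditive, implies
$$\Big\|\max_{a\le k\le b}|S_{[a,k)}f|\Big\|_4^4\le C\,\Theta([a,b))^2 .$$
Divide $[0,n)$ into the $M$ intervals $J_n(\frac{i-1}M,\frac iM)$. By \eqref{theta}, the measure of
the set where the partial sums oscillate by more than $\varepsilon\sqrt{V_n}$ on one of them has
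upper limit at most $C\varepsilon^{-4}M\cdot M^{-2}$. This tends to $0$ as $M\to\infty$, which
gives tightness.
\end{proof}

\subsection{\bf Optimality of (H); the torus case}

\begin{prop}\label{nec}
If $c_f\ge0$ and \eqref{H} fails, then $\|S_nf\|_2^2/V_n\to\infty$ a.s.
\end{prop}
\begin{proof}
Here $\beta_f=\beta_f^*\ge0$. Apply Theorem \ref{rw} a) to the restrictions of $\beta_f$ to finite
symmetric sets.
\end{proof}

Hence (H) is the weakest condition on $|c_f|$ which ensures the conclusion of
Theorem \ref{main} I).

Now let $G=\T^\rho$ and $d<\infty$. Let $s_Mf$ be the Fourier partial sum over the frequencies of
sup norm at most $M$, and let $\omega_2(\delta,f)$ be the $L^2$ modulus of continuity. Jackson's
inequality gives $\|f-s_Mf\|_2\le C\omega_2(1/M,f)$. Put $\alpha_d=\frac12\min(d,2)$.

\begin{thm}\label{torus}
Consider any totally ergodic $\Z^d$-action by automorphisms of $\T^\rho$.

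a) If $\|f-s_Mf\|_2=O((\log M)^{-\alpha})$ for some $\alpha>\alpha_d$, then \eqref{H}, and hence the
quenched CLT, holds for every r.w.

b) There is $f$ with $\omega_2(\delta,f)=O((\log\frac1\delta)^{-\alpha_d})$ such that, for the
simple r.w.\ and a.e.\ $\omega$, the laws of $V_n^{-1/2}S_nf$ are not tight.
\end{thm}

\begin{proof}
a) By Theorem \ref{rw} a), $\theta(z)=\lim_n\langle L_n(\cdot+z),L_n\rangle/V_n$. So $\theta$ is
positive definite and $0\le\theta\le1$. We first show that
\begin{equation}\label{ball}
\sum_{|z|\le m}\theta(z)\le Cm^{2\alpha_d},\qquad m\ge1 .
\end{equation}
This is trivial for $d\le2$. For $d\ge3$, the walk with law $(\nu+\delta_0)/2$ has Green function
$2g$ and satisfies \eqref{conc} with $a=d$. Therefore
$$\sum_{|z|\le m}g(z)\le Cm^2+Cm^d\sum_{k>m^2}k^{-d/2}=O(m^2),$$
and \eqref{ball} follows from \eqref{green}.

Put $\|f\|_\theta=(\sum\theta\beta_f^*)^{1/2}$. Its square is the value at $|c_f|$ of the quadratic
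form whose kernel is $\theta(z)$ at $(\chi,A^z\chi)$ and $0$ on pairs from different orbits. This
kernel is nonnegative and positive semidefinite, so $\|\cdot\|_\theta$ is countably subadditive.

Write $f=\sum_{j\ge0}f_j$, where $f_j$ collects the frequencies with
$2^{j-1}<\log|\chi|\le2^j$ (with $\log|\chi|\le1$ for $j=0$). Then $\|f_j\|_2=O(2^{-j\alpha})$. By
a lemma of Damjanovi\'c and Katok (\cite{DK}, see \cite[Lemma 3.6]{CC}), there is $c>0$ such that
$$|A^z\chi|\ge c\,e^{c|z|}|\chi|^{-\rho}\quad\text{for all }z\in\Z^d,\ \chi\in\Z^\rho\setminus\{0\}.$$
So $\beta^*_{f_j}$ is supported in a ball of radius $C2^j$, and it is bounded by $\|f_j\|_2^2$. By
\eqref{ball}, $\|f\|_\theta\le C\sum_j2^{j(\alpha_d-\alpha)}<\infty$.

b) Fix $\chi\ne0$. The orbits of $\chi$ and $-\chi$ are distinct, since $A^\ell\chi=-\chi$ would
give $A^{2\ell}\chi=\chi$. Let
$$f=\sum_\ell a(\ell)\,(e_{A^\ell\chi}+e_{-A^\ell\chi}),\qquad
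a(\ell)=(1+|\ell|)^{-d/2-\alpha_d}.$$
We have $|A^\ell\chi|\le Ce^{C|\ell|}$ and $\sum_{|\ell|>m}a(\ell)^2=O(m^{-2\alpha_d})$. Cutting the
series at $m=c\log\frac1\delta$, with $c$ small, gives the bound for $\omega_2$.

For $d\le2$ the simple walk is recurrent and $\sum\beta^*_f=2(\sum a)^2=\infty$. For $d\ge3$ and
$z\neq0$ we have $\beta_f^*(z)=2\sum_\ell a(\ell)a(\ell+z)\ge c|z|^{-2}$ and $h(z)\ge c|z|^{2-d}$. So
(H) fails in all cases, and $\|S_nf\|_2^2/V_n\to\infty$ by Proposition \ref{nec}.

Finally $S_nf=2\,\mathrm{Re}\sum_\ell(L_n*a)(\ell)e_{A^\ell\chi}$, so \eqref{L4} gives
$\|S_nf\|_4\le C\|S_nf\|_2$. By the Paley--Zygmund inequality,
$\mu(|S_nf|\ge\frac12\|S_nf\|_2)$ is bounded away from $0$.
\end{proof}

\subsection{\bf Bounded spectral densities}
Condition (H) ignores cancellations between the coefficients. We now ask when it can be replaced
by a bound on the spectral density. Let $d<\infty$ and
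$\epsilon_z(t)=e^{2\pi i\langle z,t\rangle}$. Choose one character $\chi_j$ in each orbit meeting
the support of $c_f$, and put $\gamma_j=\sum_\ell c_f(A^\ell\chi_j)\epsilon_\ell$. The spectral
density of $f$, which may here be complex, is $\varphi_f=\sum_j|\gamma_j|^2$. With
$$P_n=\sum_{k<n}\epsilon_{Z_k},\qquad\tilde R_n=|P_n|^2/V_n,$$
we have $\|S_nf\|_2^2/V_n=\int_{\T^d}\tilde R_n\varphi_f\,dt$. By Theorem \ref{rw} a), a.s.\ the
measures $\tilde R_n\,dt$ converge weakly to the probability $\zeta$ with $\hat\zeta=\theta$.

In the recurrent case $\zeta=\delta_0$. In the transient case, by \cite{Sp} (see
\cite[Proposition 2.12]{CC}),
$$\kappa\zeta=w\,dt+K\delta_0,\qquad w=\frac{1-|\Psi|^2}{|1-\Psi|^2},\qquad\Psi=\E\,\epsilon_{X_0},$$
where $K>0$ if $d=1$ and $\E|X_0|<\infty$, and $K=0$ otherwise.

\begin{thm}\label{spec}
a) If $\zeta(\{0\})=0$, then for every $G$ and every real $f\in L^2_0(\mu)$ with bounded spectral
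density, $V_n^{-1/2}S_nf\Rightarrow\cN(0,\int\varphi_f\,d\zeta)$ for a.e.\ $\omega$.

b) If $\zeta(\{0\})>0$ and $G$ is a torus, there is a real $f$ with $\varphi_f\equiv1$ for which this
fails. More precisely, for a.e.\ $\omega$, every limit law of $V_n^{-1/2}S_nf$ has second moment at
most $1-\zeta(\{0\})$.
\end{thm}

\begin{proof}
a) We first show that for each bounded Borel function $\varphi\ge0$, a.s.,
\begin{equation}\label{bor}
\int\tilde R_n\,\varphi\,dt\to\int\varphi\,d\zeta .
\end{equation}
By weak convergence, $\limsup_n\int_U\tilde R_n\,dt$ is small if $U$ is a small ball around $0$. So
we may suppose that $\varphi=0$ on such a ball $U$. We work in $L^2(\varphi\,dt)$ and use the
martingale decomposition of Gordin and Lif\v sic \cite{GL}.

Outside $U$, the function $|1-\Psi|$ is bounded away from $0$. The functions
$\xi_z=(\epsilon_z-\Psi)/(1-\Psi)$ are therefore uniformly bounded there, and they satisfy
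$\E\,\xi_{X_0}=0$ and $\E|\xi_{X_0}|^2=w$. Put $\Delta_k=\epsilon_{Z_k}\xi_{X_k}$. Then
$$M_n:=\sum_{k<n}\Delta_k=P_n+\frac{\epsilon_{Z_n}-1}{1-\Psi}=P_n+O(1),$$
$$\|M_n\|^2=\sum_{k<n}\|\xi_{X_k}\|^2+2\,\mathrm{Re}\sum_{k<n}\langle\Delta_k,M_k\rangle .$$
The first sum, divided by $n$, tends a.s.\ to $\int w\varphi\,dt$. The second is a martingale.

To bound its increments, fix $k$ and consider the reversed walk $(Z_i')_{i\le k}$ with steps
$X_i'=X_{k-1-i}$. It is independent of $X_k$. Since
$\epsilon_{Z_k}\overline{P_k}=\sum_{i=1}^k\epsilon_{Z_i'}$, the same decomposition for this walk
gives
$$\langle\Delta_k,M_k\rangle=\sum_{i<k}\int\epsilon_{Z'_i}\,\xi_{X'_i}\,\xi_{X_k}\,\varphi\,dt+O(1).$$
Given $X_k$, the terms of this sum are martingale differences. Given $X_k$ and $X_i'$, the $i$-th
term is the Fourier coefficient at $-Z_i'$ of a uniformly bounded function. By Parseval's identity
its second moment is $O(Q(i))$.

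The walk is not deterministic, because $\zeta(\{0\})=0$. So \eqref{conc} holds with $a=1$, and
$\E|\langle\Delta_k,M_k\rangle|^2=O(\sqrt k)$. By the strong law for martingales the second sum is
a.s.\ $o(n)$. As $V_n\sim\kappa n$, this proves \eqref{bor}.

Now replace finitely many $\gamma_j$ by Fej\'er means and the others by $0$. This defines a
trigonometric polynomial $P$ on $G$ such that $\varphi_{f-P}$ is bounded. Since $\zeta$ is absolutely
continuous, dominated convergence shows that $\int\varphi_{f-P}\,d\zeta$ can be made arbitrarily
small. We have $\|S_n(f-\mathrm{Re}\,P)\|_2\le\|S_n(f-P)\|_2$. Thus \eqref{bor}, Theorem \ref{main}
for $\mathrm{Re}\,P$ and \eqref{appr} prove a).

b) Choose smooth even real functions $\psi_j$ $(j\ge1)$ on $\T^d$, each vanishing near $0$, with
$\sum\psi_j^2=1$ outside $0$. For each $k$, a.s.,
$$\lim_n\int\tilde R_n\sum_{j\le k}\psi_j^2\,dt\le1-\zeta(\{0\}).$$
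So there are integers $n_1<n_2<\cdots$ such that, with probability at least $1-2^{-k}$, this integral
is at most $1-\zeta(\{0\})+1/k$ for all $n\ge n_k$.

For integers $N_j$ with $N_{j+1}\ge2N_j$, define on $G$
$$y_j(x)=\sqrt{2/N_j}\sum_{N_j\le m<2N_j}\cos2\pi mx_1,\qquad
f_j=\sum_\ell\hat\psi_j(\ell)A^\ell y_j .$$
Automorphisms preserve the gcd of the coordinates of a frequency, and $\chi$ and $-\chi$ have distinct
orbits. Hence the $A^\ell y_j$ are orthonormal, and $f=\sum f_j$ has spectral density
$\sum\psi_j^2=1$. Since $\|y_j\|_1=O(N_j^{-1/2}\log N_j)$ and $\hat\psi_j$ is summable, we can choose
the $N_j$ so that $\|f_j\|_1\le2^{-j}/n_j$.

For $n_k\le n<n_{k+1}$ we then have $\|S_n\sum_{j>k}f_j\|_1\le1$, which is negligible after division by
$\sqrt{V_n}$. By the Borel--Cantelli lemma, a.s.\ for large $k$,
$$\Big\|S_n\sum_{j\le k}f_j\Big\|_2^2\big/V_n\le1-\zeta(\{0\})+1/k .$$
Fatou's lemma completes the proof.
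\end{proof}

\section{\bf Appendix: self-intersections of a recurrent planar r.w.}

Let $W$ be recurrent with $d=2$. Put
$$b_k=\PP(Z_k=0),\qquad\Gamma_n=\sum_{k<n}b_k,\qquad B_n=\sum_{k<n}(k+1)^{1/2}b_k .$$
We have $b_k\le Q(k)\le C/(k+1)$ and $\Gamma_n\to\infty$. Hence
$\Gamma_{\lfloor tn\rfloor}\sim\Gamma_n$ for $t>0$, and
$$\E V_n=n+2\sum_{0<k<n}(n-k)b_k\sim2n\Gamma_n .$$
The sequence $\Gamma_n$ may grow very slowly, so the bound $\Var V_n=O(n^2)$ of \cite{DU} is not enough
for a strong law. We refine it by the classical bisection of the time interval (see \cite{LG}).

\begin{lem}\label{var}
$\Var V_n\le Cn^{3/2}B_n$.
\end{lem}

\begin{proof}
Let $J$ be an interval of $m$ integers, $2\le m\le n$. Cut it into a left part $J'$ and a right part
$J''$ whose lengths differ by at most $1$. Put $I_J=\#\{(t,t')\in J'\times J'':Z_t=Z_{t'}\}$, so that
$V(J)=V(J')+V(J'')+2I_J$. We claim that
\begin{equation}\label{IJ}
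\E I_J^2\le Cm^{3/2}B_n .
\end{equation}
Up to a factor $2$, $I_J^2$ is bounded by the number of nested quadruples plus the number of crossing
quadruples. These are the $t_1\le t_2<t_3\le t_4$, with $t_1,t_2\in J'$ and $t_3,t_4\in J''$, such that
respectively
$$(Z_{t_1},Z_{t_2})=(Z_{t_4},Z_{t_3})\qquad\text{and}\qquad(Z_{t_1},Z_{t_2})=(Z_{t_3},Z_{t_4}).$$
Let $i,j,k$ be the three successive gaps. Then $i+j+k<m$, and at most $j$ quadruples have these gaps.

The probability of being nested is $b_jb_{i+k}$. The nested quadruples thus contribute at most
$$\sum_{j<m}jb_j\sum_{l<m}(l+1)b_l\le m^{1/2}B_n\cdot Cm .$$

For crossing quadruples suppose $k\le i$, the other case being symmetric. The event $Z_{t_2}=Z_{t_4}$
has probability $b_{j+k}$. Conditionally on the steps after $t_2$, the event $Z_{t_1}=Z_{t_3}$ has
probability at most $Q(i)$. For given $i$ and $l=j+k$, the number of values of $k$ is at most
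$\min(i,l)+1\le\sqrt{(i+1)(l+1)}$. The contribution is therefore at most
$$Cm\sum_{l<m}(l+1)^{1/2}b_l\sum_{i<m}(i+1)^{-1/2}\le Cm^{3/2}B_n .$$
This proves \eqref{IJ}.

Bisect $[0,n)$ repeatedly down to single points. Then $V_n=n+2\sum_JI_J$, the sum being over the
intervals which are cut. At depth $e$ there are at most $2^e$ of them, each of length at most
$2^{1-e}n$. They are disjoint, so the corresponding $I_J$ are independent. By Minkowski's inequality
and \eqref{IJ},
\[(\Var V_n)^{1/2}\le C\sum_{e\ge0}\big(2^e(2^{-e}n)^{3/2}B_n\big)^{1/2}\le Cn^{3/4}B_n^{1/2}.\qedhere\]
\end{proof}

\begin{thm}\label{slln}
For a.e.\ $\omega$ and all $0\le s<t$, we have $V(J_n(s,t))\sim2(t-s)\,n\Gamma_n$.
\end{thm}

\begin{proof}
Fix rational numbers $\lambda>1$ and $s<t$, and put $n_j=\lfloor\lambda^j\rfloor$. For large $j$, the
length $m_j$ of $J_{n_j}(s,t)$ is comparable to $\lambda^j$, and $V(J_{n_j}(s,t))$ has the law of
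$V_{m_j}$. By Lemma \ref{var},
$$\sum_j\frac{\Var V_{m_j}}{(m_j\Gamma_{m_j})^2}
\le C\sum_k\frac{(k+1)^{1/2}b_k}{\Gamma_{k+1}^2}\sum_{j:\,m_j>k}m_j^{-1/2}
\le C\sum_k\frac{\Gamma_{k+1}-\Gamma_k}{\Gamma_{k+1}^2}<\infty .$$
Chebyshev's inequality and the Borel--Cantelli lemma give the result along $(n_j)$, a.s.\
simultaneously for all rational $\lambda,s,t$.

If $\lambda^2s<t$, $j$ is large and $n_j\le n<n_{j+1}$, then
$$J_{n_j}(\lambda^2s,t)\subset J_n(s,t)\subset J_{n_j}(s,\lambda^2t).$$
Since $V(J)$ increases with $J$, letting $\lambda\downarrow1$ gives the result along all $n$. The same
monotonicity extends it to real $s$ and $t$.
\end{proof}

\end{document}
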